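# Sharp conditions and minimax rates for nonparametric regression with coarsened predictors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regression of $Y$ on a coarsened predictor $X=W+\delta$ can be estimated from precise data $(W_i,Y_i)$ at the $\sqrt n$-rate, with a Gaussian functional limit, if $\delta$ has a known smooth density $f$. We give conditions on $f$ that are necessary and sufficient for each of these two properties, in any dimension. For bounded design densities the properties are equivalent and are decided by one explicit integral. When they fail, we compare the minimax risk in the supremum norm with a deterministic functional of $f$. For every $f$ that is Lipschitz away from a central cube, the two agree to within a factor $\log n$, and to within a constant if $f$ also has any positive order of smoothness in $L^1$. The logarithm cannot be removed in general: for a certain continuous density, a nonlinear estimator gains a factor $\log n/\log\log n$.

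## 1. Introduction

### 1.1. Motivation and models

Let $(W_1,Y_1),\dots,(W_n,Y_n)$ be independent copies of a pair $(W,Y)\in\mathbb R^d\times\mathbb R$ with law $P$. Future responses are to be predicted from $X=W+\delta$, where $\delta$ is independent of $(W,Y)$ and has a known density $f$. We fix a Borel version of $f$ and put $F_x(w)=f(x-w)$. The target, on a compact set $D$, is

$$m(x)=\mathrm E(Y\mid X=x)=\frac{\varphi(x)}{\psi(x)},\qquad \varphi(x)=\mathrm E\{YF_x(W)\},\quad \psi(x)=\mathrm EF_x(W).$$

Delaigle, Hall and Müller [4] introduced this problem, together with the estimator $\hat m(x)=\sum_iY_iF_x(W_i)/\sum_iF_x(W_i)$. Their main theorem assumes that $d=1$, that $f$ and $f'$ are bounded and Lipschitz, that $\mathrm EY^2<\infty$ and that $\inf_D\psi>0$. It states that $\sqrt n(\hat m-m)$ converges weakly to the centered Gaussian process $Z$ with

$$\operatorname{cov}\{Z(x),Z(y)\}=\mathrm E(\ell_x\ell_y),\qquad \ell_x(W,Y)=\{Y-m(x)\}F_x(W)/\psi(x).\tag{1.1}$$

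Carroll, Delaigle and Hall [3] and Mynbaev and Martins-Filho [14] allow errors in the training predictors. Long, El Karoui and Rice [11] and Rimal and Pensky [16] study the integrated squared error for $\psi$. The smoothness of $f$ can be relaxed by standard Donsker theorems, and further by smoothing the empirical process; see Radulović and Wegkamp [15] and Giné and Nickl [7]. The strongest general result known to us is that of Mendelson and Zinn [13], whose truncated chaining process converges whenever the Gaussian limit is continuous. Bartl and Mendelson [2] give related nonasymptotic bounds.

These results do not say whether the $\sqrt n$-rate is impossible for all estimators when their conditions fail, or what rate then replaces it. We address both questions. Our upper bounds adapt the construction of [13]. The main new results are the converse in Theorem 1, the lower bounds in Theorem 2 and the counterexample in Theorem 3. The case of unknown $f$ is not treated.

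To describe the model, fix a Borel probability measure $\mu$ on $\mathbb R^d$. Let $\mathcal Q_A$ be the set of laws such that

$$\mathrm E\{\max(1,Y^2)1_E(W)\}\le A\mu(E)\quad\text{for all Borel sets }E.\tag{1.2}$$

Let $\mathcal P_A$ consist of the laws in $\mathcal Q_A$ with $\inf_D\psi\ge1/A$, and put $\mathcal P=\bigcup_A\mathcal P_A$. With $\psi_\mu(x)=\int F_x\,d\mu$, we assume throughout that

$$0<\inf_D\psi_\mu\le\sup_D\psi_\mu<\infty.\tag{1.3}$$

Write $Q_a=[-a,a]^d$. If $\mu$ is uniform on $Q_a$, then (1.2) covers all bounded design densities on $Q_a$ with $\mathrm E(Y^2\mid W)$ bounded. Every law considered in [4] belongs to $\mathcal P$ for a suitable $\mu$.

### 1.2. Estimators

Let $\|\cdot\|$ be the norm of $L^2(\mu)$, and $B$ the centered Gaussian process on $L^2(\mu)$ with covariance $\int uv\,d\mu$. For a family of functions $u=(u_x)_{x\in D}$ define

$$\mathcal G(u)=\sup_{T\subset D\text{ finite}}\mathrm E\max_{x\in T}|B(u_x)|,$$

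with $\mathcal G(u)=\infty$ if some $u_x\notin L^2(\mu)$. A single function $k$ on $\mathbb R^d$ is identified with the family $k(x-\cdot)$, so that $f$ stands for $(F_x)$.

Take sets $T_k\subset D$ with $|T_0|=1$ and $|T_k|\le2^{2^k}$. Let $\pi_kx$ minimize $\|u_x-u_y\|$ over $y\in T_k$, and put $\Delta_{0,x}=u_{\pi_0x}$ and $\Delta_{k,x}=u_{\pi_kx}-u_{\pi_{k-1}x}$. Talagrand's majorizing measure theorem ([18], Section 2.1) states that the sets can be chosen so that

$$\sup_{x\in D}\sum_{k\ge0}2^{k/2}\|u_x-u_{\pi_kx}\|+\sup_{x\in D}\sum_{k\ge0}2^{k/2}\|\Delta_{k,x}\|\le C\mathcal G(u).\tag{1.4}$$

If $B(u_x)$ has a version that is bounded and uniformly continuous for the distance $\|u_x-u_y\|$, one can also arrange that

$$\tau_j=\sup_{x\in D}\sum_{k>j}2^{k/2}\|\Delta_{k,x}\|\to0\quad\text{as }j\to\infty;\tag{1.5}$$

see [18], Theorem 1.4.1, or [13], Theorem 1.7. We always choose the sets in this way.

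Write $[z]_t=\max\{-t,\min(z,t)\}$. Following [13], we estimate $\varphi_u(x)=\mathrm E\{Yu_x(W)\}$ by

$$\check\varphi_u(x)=\sum_{k:\,2^k\le n}\frac1n\sum_{i=1}^n\big[Y_i\Delta_{k,x}(W_i)\big]_{t_{k,x}},\qquad t_{k,x}=(n/2^k)^{1/2}\|\Delta_{k,x}\|.\tag{1.6}$$

Define $\check\psi_u$ by replacing each $Y_i$ by $1$. Our estimator is $\check m=\check\varphi_f/\check\psi_f$, set equal to zero where the denominator vanishes. Without the clipping, (1.6) would telescope and $\check m$ would be $\hat m$ evaluated on a fine net.

## 2. Asymptotic results

### 2.1. Case where the $\sqrt n$-rate is attainable

An estimator $\tilde m$ is called $\sqrt n$-consistent at $P$ if $\sup_D|\tilde m-m|=O_P(n^{-1/2})$. The symbol $\Rightarrow$ denotes weak convergence in $\ell^\infty(D)$ to a tight limit. Outer probabilities are used where needed. Consider the conditions

- (G1) $\mathcal G(f)<\infty$;
- (G2) (G1) holds, and $B(F_x)$ has a version that is uniformly continuous for the distance $\|F_x-F_y\|$.

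**Theorem 1.** *(i) There is an estimator that is $\sqrt n$-consistent at every $P\in\mathcal P$ if and only if* (G1) *holds. In that case $\check m$ is such an estimator.*

*(ii) There is an estimator $\tilde m$ with $\sqrt n(\tilde m-m)\Rightarrow Z$ at every $P\in\mathcal P$ if and only if* (G2) *holds. In that case $\check m$ is such an estimator, and for each $x\in D$,*

$$\check m(x)-m(x)=n^{-1}\sum_{i=1}^n\ell_x(W_i,Y_i)+o_P(n^{-1/2}).\tag{2.1}$$

The converse in (i) assumes neither regularity of the estimator nor uniformity in $P$. The paths $(1+ts)\,dP$, with $s$ bounded and centered, remain in $\mathcal P$, and along them $m(x)$ has derivative $\mathrm E(\ell_xs)$. Hence (2.1) makes $\check m(x)$ semiparametrically efficient ([19], Lemma 25.23).

The estimator depends on $P$ only through the dominating measure $\mu$. If $f$ is bounded and Hölder continuous, the proof also works with regular grids for $T_k$ and the supremum norm in (1.6). Then $\check m$ is free of $\mu$ and has the limit found in [4] under all the laws considered there.

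For bounded design densities the two conditions merge. Let $V_r(t)$ be the proportion of those $h\in Q_1$ for which $\int_{Q_r}\{f(w+h)-f(w)\}^2dw\le t^2$. The next condition is a local form of Fernique's criterion for stationary Gaussian processes [6, 12].

- (F) $f$ is locally square integrable, and $\int_0^1\{-\log V_r(t)\}^{1/2}dt<\infty$ for every $r>0$.

**Corollary 1.** *The following are equivalent.*

*(a) Condition* (F) *holds.*

*(b) Whenever $\mu$ is uniform on a cube $Q_a$ and $D$ satisfies* (1.3), *some estimator is $\sqrt n$-consistent at every $P\in\mathcal P$.*

*(c) For all such $\mu$ and $D$, $\sqrt n(\check m-m)\Rightarrow Z$ at every $P\in\mathcal P$.*

Condition (F) holds if the $L^2$ modulus of continuity of $f$ is $O(|\log|h||^{-\gamma})$ for some $\gamma>1/2$. It allows $f$ to be unbounded. If instead all designs are admitted, no estimator extends the range of $\hat m$.

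**Corollary 2.** *Let $f$ be bounded, and consider all laws with $\mathrm EY^2<\infty$ and $\inf_D\psi>0$. The following are equivalent: (a) some estimator is $\sqrt n$-consistent at each of these laws; (b) $\mathcal G(f)$ is bounded as $\mu$ ranges over all probability measures; (c) $\hat m$ is $\sqrt n$-consistent at each of these laws.*

### 2.2. Case where it may not be attainable

Fix $A\ge\max(3,1/\inf_D\psi_\mu)$, and define

$$R_n=\inf_{\tilde m}\sup_{P\in\mathcal P_A}\mathrm E\sup_D|\tilde m-m|,\qquad K_n=\inf_u\Big\{\frac{\mathcal G(u)}{\sqrt n}+\sup_{x\in D}\int|F_x-u_x|\,d\mu\Big\}.$$

The functional $K_n$ balances the Gaussian error and the worst-case bias of a linear estimator $n^{-1}\sum_iY_iu_x(W_i)$. Let $K_n'$ be the same functional with $F_x$ replaced by $F_x1_{Q_{a-2}}$; this removes an edge effect. Below, $c$ and $C$ are positive constants that do not depend on $n$.

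**Theorem 2.** *For every $f$, $\mu$ and $D$, we have $R_n\le CK_n$. Now let $\mu$ be uniform on $Q_a$, where $a\ge4$, let $D=Q_1$, and let $n$ be large.*

*(i) For every $f$, $R_n\ge cK_n'/\log n$.*

*(ii) If $\int|f(w+h)-f(w)|\,dw=O(|h|^\alpha)$ for some $\alpha>0$, then $R_n\ge cK_n'$.*

*(iii) If $f$ is Lipschitz outside $Q_{a-3}$, then (i) and (ii) hold with $K_n$ in place of $K_n'$. In particular, $R_n\asymp K_n$ under the assumption of (ii).*

In Gaussian models with a convex parameter set, linear estimators of one linear functional are minimax to within a constant (Donoho [5]). For vector targets, bounds with logarithmic losses are known (Juditsky and Nemirovski [9]). Theorems 1 and 2 suggest that here $R_n\asymp K_n$ for every $f$. This is false.

**Theorem 3.** *Let $d=1$, $D=[-1,1]$ and $\mu$ be uniform on $[-5,5]$. There is a continuous density $f$, supported in $[-1,1]$, such that for infinitely many $n$,*

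$$R_n\le C\,\frac{\log\log n}{\log n}\,K_n.$$

Thus the factor $\log n$ in Theorem 2(i) is optimal up to $\log\log n$. We have not closed this last gap, nor found a formula for the exact order of $R_n$ that is valid for every $f$.

## 3. Illustration: singular error densities

Suppose that $f$ is Lipschitz outside each neighborhood of the origin, and that near the origin

$$f(x)\asymp|x|^{-\beta},\qquad|\nabla f(x)|=O(|x|^{-\beta-1}),\qquad0<\beta<d.\tag{3.1}$$

Then $\hat m(x)\to Y_i$ as $x\to W_i$. So $\hat m$ is not even uniformly consistent when the responses are noisy and the design charges the interior of $D$.

**Proposition 1.** *Assume* (3.1), *let $\mu$ be uniform on $Q_a$ with $a\ge4$, and let $D=Q_1$. If $\beta<d/2$, then* (F) *holds and $R_n\asymp n^{-1/2}$. If $\beta=d/2$, then $R_n\asymp n^{-1/2}\log n$. If $\beta>d/2$, then $R_n\asymp(n^{-1}\log n)^{1-\beta/d}$.*

For example, the multivariate Laplace density, with characteristic function $(1+|t|^2)^{-1}$, satisfies (3.1) with $\beta=d-2$ when $d\ge3$. In dimension 3, $\hat m$ is uniformly inconsistent while $\check m$ has the efficient Gaussian limit. The minimax rate is $n^{-1/2}\log n$ in dimension 4, and $(n^{-1}\log n)^{2/d}$ in higher dimensions.

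## 4. Proofs

### 4.1. Proof of Theorem 1

Let $P_g$ be the law under which $W\sim\mu$ and $Y=g(W)+\varepsilon$, with $\varepsilon$ standard normal and independent of $W$. It belongs to $\mathcal P$ if $g$ is bounded, and to $\mathcal P_A$ if $|g|\le1$. Under $P_g$ we have $m=\varphi/\psi_\mu$. By (1.3), estimating $m$ is then equivalent, up to constants, to estimating $\varphi(x)=\int gF_x\,d\mu$.

We use two lemmas, proved at the end of this subsection. Let $S_{k,x}$ be the $k$th term of the outer sum in (1.6), with $S_{k,x}=0$ if $2^k>n$. Throughout, $\xi_1,\xi_2,\dots$ are independent standard normal variables.

**Lemma 1.** *Let $\mathcal G(u)<\infty$ and $P\in\mathcal Q_A$. There is a random variable $\Xi_n$, with mean bounded by a constant depending only on $A$, such that for all $k$ and $x$,*

$$\sqrt n\,\big|S_{k,x}-\mathrm E\{Y\Delta_{k,x}(W)\}\big|\le\Xi_n2^{k/2}\|\Delta_{k,x}\|.$$

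*Consequently $\mathrm E\sup_D|\check\varphi_u-\varphi_u|\le Cn^{-1/2}\mathcal G(u)$.*

**Lemma 2.** *There is an absolute constant $c_0>0$ with the following property. Let $0<\eta\le1$, and let $u_1,\dots,u_N$ be bounded functions such that*

$$\Big\|\sum_jz_ju_j\Big\|\le|z|\ \text{ for all }z\in\mathbb R^N,\qquad\mathrm E\sup_w\Big|\sum_j\xi_ju_j(w)\Big|\le c_0\eta n^{1/4}.$$

*For finite $T\subset D$ put $H=\mathrm E\max_{x\in T}|\sum_j\xi_j\int u_jF_x\,d\mu|$. Then, for every bounded $g_0$ and every estimator $\tilde\varphi$,*

$$\sup_{\|g-g_0\|_\infty\le\eta}P_g\Big(\max_T|\tilde\varphi-\varphi|\ge c_0Hn^{-1/2}\Big)\ge\frac14.$$

*Sufficiency.* The law of $(W,1)$ also lies in $\mathcal Q_A$, so Lemma 1 applies to $\check\psi_f$ as well. Moreover $m$ is bounded, by (1.2) and (1.3). Under (G1), $\sqrt n$-consistency therefore follows from the identity

$$\check m-m=\{(\check\varphi_f-\varphi)-m(\check\psi_f-\psi)\}/\check\psi_f.\tag{4.1}$$

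Now assume (G2), and let $\mathbb G_n$ be the empirical process. If $\zeta$ is square integrable and $t>0$, then

$$\sqrt n\,\mathrm E\big|\zeta-[\zeta]_{t\sqrt n}\big|\le t^{-1}\mathrm E\{\zeta^21(|\zeta|>t\sqrt n)\}\to0.$$

For fixed $j$ there are finitely many functions $\Delta_{k,x}$ with $k\le j$, so their clipping is asymptotically negligible. Applying Lemma 1 to the remaining terms gives

$$\limsup_{n\to\infty}\mathrm E\sup_{x\in D}\big|\sqrt n(\check\varphi_f-\varphi)(x)-\mathbb G_n(YF_{\pi_jx})\big|\le C\tau_j.$$

The map $\pi_j$ has finite range, and $\|F_x-F_{\pi_jx}\|\le\tau_j\to0$ by (1.5). Hence $\sqrt n(\check\varphi_f-\varphi)$ is asymptotically tight ([20], Theorem 1.5.6), and at each $x$ it equals $\mathbb G_n(YF_x)+o_P(1)$. The same argument applies to $\check\psi_f$. Now (4.1) yields (2.1) and convergence to $Z$.

*Necessity.* Under $P_g$ with $g=0$, the process $\psi_\mu Z$ has the law of $B(F_x)$. Tightness of $Z$ thus implies (G2) ([20], Example 1.5.10).

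For (i), suppose that $\tilde m$ is $\sqrt n$-consistent at every $P_g$. For each integer $M$, let $E_M$ be the set of $g\in L^\infty(\mu)$ such that

$$P_g\Big(\sqrt n\max_T|\tilde m-m|>M\Big)\le\frac15\quad\text{for all }n\ge M\text{ and all finite }T\subset D.$$

These sets cover $L^\infty(\mu)$. They are closed, because $m$ is continuous in $g$ uniformly on $D$, and the law of the sample is continuous in $g$ in total variation. By Baire's theorem some $E_M$ contains a closed ball, of radius $\eta\le1$, say.

Any fixed finite orthonormal system of bounded functions satisfies the assumptions of Lemma 2 for large $n$. Taking $\tilde\varphi=\psi_\mu\tilde m$, we obtain $c_0H\le M\sup_D\psi_\mu$ for all such systems and all $T$. The choice $N=1$, with $u_1$ proportional to $\min(F_x,t)$ and $t\to\infty$, shows that $F_x\in L^2(\mu)$. Letting the system increase to an orthonormal basis gives $\mathcal G(f)<\infty$. ∎

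*Proof of Lemma 1.* Put $\zeta=Y\Delta_{k,x}(W)$, $s=\|\Delta_{k,x}\|$ and $t=t_{k,x}$. By (1.2), $\mathrm E\zeta^2\le As^2$, and we may assume $s>0$. If $2^k>n$, then $\sqrt n|\mathrm E\zeta|\le A^{1/2}2^{k/2}s$. Otherwise

$$\sqrt n\,|\mathrm E[\zeta]_t-\mathrm E\zeta|\le\sqrt n\,\mathrm E\zeta^2/t\le A2^{k/2}s.$$

By Bernstein's inequality, for $z\ge4$, the bound $|\mathbb G_n[\zeta]_t|\le Cz2^{k/2}s$ fails with probability at most $2\exp(-z2^k)$. There are at most $2^{2^{k+1}}$ functions $\Delta_{k,x}$ at level $k$. So the probability of a failure for some $k$ and $x$ is at most $Ce^{-z}$, which proves the first claim. The second follows from (1.4), since $\sum_k\Delta_{k,x}=u_x$ in $L^2(\mu)$. ∎

*Proof of Lemma 2.* Write $\mathbf u=(u_1,\dots,u_N)'$ and use the prior $g=g_0+n^{-1/2}\xi'\mathbf u$. By Markov's inequality, $\|g-g_0\|_\infty>\eta$ has probability at most $c_0$.

Given the data, $\xi$ is normal with covariance $(I+\hat\Sigma)^{-1}$, where $\hat\Sigma=n^{-1}\sum_i\mathbf u(W_i)\mathbf u(W_i)'$. We have $\mathrm E\hat\Sigma\le I$ and $|\mathbf u(w)|\le2\mathrm E|\xi'\mathbf u(w)|\le2c_0n^{1/4}$. The mean squared Frobenius norm of $\hat\Sigma-\mathrm E\hat\Sigma$ is therefore at most $16c_0^4$. Thus the posterior covariance is at least $I/3$, except on an event of probability at most $16c_0^4$.

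Let $H'$ be the median of the maximum that defines $H$. The mean of a Gaussian seminorm is at most an absolute constant times its median ([10], Section 3.1), so $H'\ge cH$. Off the exceptional event, Anderson's inequality shows that $\max_T|\tilde\varphi-\varphi|\ge H'/\sqrt{3n}$ with posterior probability at least $1/2$. For small $c_0$ we have $H'/\sqrt3\ge c_0H$ and $\frac12(1-16c_0^4)-c_0\ge\frac14$, and the lemma follows. ∎

### 4.2. Proofs of Corollaries 1 and 2

*Corollary 1.* Assume (F), and take $r$ with $D-Q_a\subset Q_r$. Let $U_t\subset Q_1$ be the set in the definition of $V_r(t)$. Then $\|F_{x+h}-F_x\|\le Ct$ for $x\in D$ and $h\in U_t$. If points $x_i\in D$ have mutual distances $\|F_{x_i}-F_{x_j}\|>2Ct$, the sets $x_i+U_t$ are disjoint subsets of $D+Q_1$. So there are at most $C'/V_r(t)$ such points. Dudley's entropy integral is finite, which gives (G2) and hence (c). Clearly (c) implies (b).

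Assume (b), and take $D=Q_{1/2}$ and $a=r+1$. It suffices to treat large $r$, for which (1.3) holds. Theorem 1 gives $\mathcal G(f)<\infty$, so $f$ is square integrable on $Q_r$. Also

$$\|F_x-F_y\|^2\ge c^2\int_{Q_r}\{f(w+x-y)-f(w)\}^2dw.$$

Therefore a ball of radius $ct$ for this distance has Lebesgue measure at most $2^dV_r(t)$. Let $t_k$ be the supremum of those $t$ with $2^dV_r(t)<2^{-2^k-1}$, and $t_k=0$ if there are none. At least half of $D$ lies at distance $ct_k$ or more from $T_k$. Integrating the first sum in (1.4) over $D$ gives $\sum_k2^{k/2}t_k<\infty$. Since $-\log V_r(t)\le C2^k$ for $t>t_k$, this proves (F). ∎

*Corollary 2.* Write $\mathcal G_\mu$ for $\mathcal G(f)$ computed under $\mu$. If $\mu\ge t\nu$, then $\mathcal G_\mu\ge t^{1/2}\mathcal G_\nu$. Suppose (b) fails, and choose $\mu_j$ with $\mathcal G_{\mu_j}\ge4^j$ for $j\ge1$. Let $\mu_0$ be standard normal. Then $\mu=\sum_{j\ge0}2^{-j-1}\mu_j$ satisfies (1.3) and $\mathcal G_\mu=\infty$, so (a) fails by Theorem 1.

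If (b) holds, we use Gaussian symmetrization, as in Giné and Zinn [8]. The suprema are universally measurable because $f(x-w)$ is jointly Borel, and

$$\mathrm E\sup_D|\mathbb G_n(YF_x)|\le C\,\mathrm E\sup_D\Big|n^{-1/2}\sum_i\xi_iY_iF_x(W_i)\Big|\le C(\mathrm EY^2)^{1/2}\sup_\mu\mathcal G_\mu.$$

The last step conditions on the data and takes $\mu$ proportional to $\sum_iY_i^2\delta_{W_i}$. The same bound holds with $Y=1$, which gives (c). That (c) implies (a) is trivial. ∎

### 4.3. Proofs of Theorem 2 and Proposition 1

Define $K_n(u)$ and $K_n'(u)$ by putting a family $u$ in place of $(F_x)$. Let $r_n(u)$ be the minimax expected supremum error on $D$ for estimating $\varphi_u$ over $\mathcal Q_A$. All three functionals are homogeneous and subadditive. By (1.2), $|\varphi_u(x)-\varphi_{u'}(x)|\le A\int|u_x-u_x'|\,d\mu$. Together with Lemma 1 this gives the first of the inequalities

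$$r_n(u)\le CK_n(u),\qquad R_n\le Cr_n(f).\tag{4.2}$$

The second follows by estimating $\varphi$ and $\psi$ separately, and raising the estimate of $\psi$ to $1/A$ where it is smaller. Hence $R_n\le CK_n$.

From now on $\mu$ is uniform on $Q_a$ and $D=Q_1$. Lemma 2 with $u_1=1$ gives $R_n\ge cn^{-1/2}$. Let $\|\cdot\|_p$ denote Lebesgue norms, put $Q=Q_{a-1/2}$, and define

$$\|k\|_{(s)}=\sup\Big\{\int kv:\ v=0\text{ off }Q,\ |v|\le1,\ \|v\|_2^2\le s\Big\}.$$

Note that $\|k\|_{(2s)}\le\sqrt2\|k\|_{(s)}$. Let $\mathcal K_L$ be the set of probability densities on $Q_{1/2}$ that are bounded by $e^L$. The next three lemmas are proved at the end of the subsection.

**Lemma 3.** *For every $L\ge C$ there is $\kappa\in\mathcal K_L$ with $\|f-\kappa*f\|_{(L/n)}\le CR_n$.*

**Lemma 4.** *If $L\ge1$, $\kappa\in\mathcal K_L$ and $k$ is integrable, then $K_n'(\kappa*k)\le C\|k\|_{(L/n)}$.*

**Lemma 5.** *If $n$ is large and $\kappa\in\mathcal K_L$ with $L=\frac14\log n$, then $K_n'(\kappa*\kappa*f)\le CR_n$.*

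Put $L_j=2^{j-2}\log n$, and let $\kappa_j\in\mathcal K_{L_j}$ be given by Lemma 3. For any $J\ge1$,

$$f=\kappa_0*\kappa_0*f+\sum_{j=1}^J(\kappa_j+\kappa_{j-1})*(\kappa_j-\kappa_{j-1})*f+(f-\kappa_J*\kappa_J*f).$$

Apply $K_n'$ to each term. The first contributes at most $CR_n$, by Lemma 5. Since $\|(\kappa_j-\kappa_{j-1})*f\|_{(L_j/n)}\le CR_n$, Lemma 4 gives the same bound for each summand. The last term is the sum of $f-\kappa_J*f$ and its convolution with $\kappa_J$, and we bound both in $L^1$. Thus

$$K_n'\le C(J+1)R_n+C\int_Q|f-\kappa_J*f|.\tag{4.3}$$

For (i), take the least $J$ with $L_J\ge n$. Then $J=O(\log n)$, and the integral is at most $C\|f-\kappa_J*f\|_{(1)}\le CR_n$.

For (ii), take a fixed $J$ with $L_J\ge(d/2\alpha)\log n$. Replace $\kappa_J$ by the uniform density on the centered cube of volume $e^{-L_J}$. Then $\|f-\kappa_J*f\|_1=O(n^{-1/2})=O(R_n)$. So this $\kappa_J$ also satisfies the conclusion of Lemma 3, and (4.3) gives $K_n'\le CR_n$.

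For (iii), the functions $F_x1_{Q_a\setminus Q_{a-2}}$ are bounded and Lipschitz in $x$, so their $\mathcal G$ is finite. Hence $K_n\le K_n'+O(n^{-1/2})\le K_n'+CR_n$. ∎

*Proof of Proposition 1.* For small $t$ let $f_t=\min(f,t^{-\beta})$. Its Lipschitz constant is $O(t^{-\beta-1})$, and $\|f-f_t\|_1=O(t^{d-\beta})$. If $\beta<d/2$, then also $\|f-f_t\|_2=O(t^{d/2-\beta})$. Choosing $t$ to be a power of $|h|$ shows that the local $L^2$ modulus of $f$ is polynomial. This gives (F) and $R_n\asymp n^{-1/2}$.

For $\beta\ge d/2$, take $t=(n^{-1}\log n)^{1/d}$. Dudley's bound gives $\mathcal G(f_t)\le C(\log n)^{1/2}\|f_t\|_2$. Here $\|f_t\|_2$ is $O(t^{d/2-\beta})$ if $\beta>d/2$, and $O\{(\log n)^{1/2}\}$ if $\beta=d/2$. The upper bounds follow from $R_n\le CK_n$.

For the lower bounds apply Lemma 3 with $L=\epsilon\log n$ and $s=L/n$, obtaining

$$CR_n\ge\|f\|_{(s)}-s^{1/2}\|\kappa*f\|_2.$$

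If $\beta>d/2$, testing against the indicator of a ball gives $\|f\|_{(s)}\ge cs^{1-\beta/d}$, while $\|\kappa*f\|_2\le n^{\epsilon/2}$. If $\beta=d/2$, testing against a multiple of $|x|^{-d/2}$ on $s^{1/d}\le|x|\le c$ gives $\|f\|_{(s)}\ge c(s\log n)^{1/2}$. Splitting $f$ at $|x|=e^{-L/d}$ gives $\|\kappa*f\|_2\le CL^{1/2}$ in this case. In both cases a small fixed $\epsilon$ completes the proof. ∎

*Proof of Lemma 3.* Let $\omega$ be the minimum over $\mathcal K_L$ of the norm in question, and assume $\omega>0$. For a test function $v$ put $c_v(h)=\int v(z)f(z-h)\,dz$. Then

$$\int v\,(f-\kappa*f)=c_v(0)-\int\kappa c_v.$$

This expression is linear in $v$, and affine and weakly continuous in $\kappa$. The set $\mathcal K_L$ is convex and weakly compact in $L^2$. So the minimum is attained and, by the minimax theorem, a single $v$ satisfies $c_v(0)-\int\kappa c_v>\omega/2$ for every $\kappa\in\mathcal K_L$. It follows that

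$$E=\{h\in Q_{1/2}:c_v(h)\ge c_v(0)-\omega/2\}$$

has measure less than $e^{-L}$. Otherwise the uniform density on $E$ would violate that inequality.

Choose points $x_1,\dots,x_M\in Q_{1/4}$ one at a time, so that $x_j-x_i\notin E$ for $i\ne j$. By volume, we can reach $M\ge2^{-d-1}e^L$. The functions $g_i(w)=v(x_i-w)/4$ are supported in $Q_a$, and

$$(f*g_i-f*g_j)(x_i)=\tfrac14\{c_v(0)-c_v(x_j-x_i)\}>\omega/8\qquad(i\ne j).$$

The Kullback–Leibler divergence of the sample under $P_{g_i}$ from the sample under $P_0$ is $\frac n2\|g_i\|^2\le L/32$. For large $L$, Fano's inequality shows that every test among the $M$ hypotheses has average error probability at least $1/2$. Hence $R_n\ge c\omega$. ∎

*Proof of Lemma 4.* Let $U$ be a measurable centered Gaussian field with variance at most $\sigma^2$ at each point. By Jensen's inequality,

$$\mathrm E\sup_{Q_a}|\kappa*U|\le\mathrm E\Big(e^L\int_{Q_{a+1}}|U|^{2L}\Big)^{1/(2L)}\le C\sigma L^{1/2}.\tag{4.4}$$

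Only the values of $k$ on $Q$ affect $K_n'(\kappa*k)$, so assume that $k$ vanishes off $Q$. Put $s=L/n$, $t=\|k\|_{(s)}/s$ and $v=[k]_t/t$; the case $t=0$ is trivial. We claim that $\|v\|_2^2\le s$. If not, the test function $s^{1/2}v/\|v\|_2$ would give $\|k\|_{(s)}\ge ts^{1/2}\|v\|_2>ts$, a contradiction. Therefore

$$s^{1/2}\|[k]_t\|_2\le\|k\|_{(s)},\qquad\|k-[k]_t\|_1\le\int kv\le\|k\|_{(s)}.$$

Take $u_x=(\kappa*[k]_t)(x-\cdot)1_{Q_{a-2}}$ in the definition of $K_n'$. The second inequality bounds the bias term. The first, with (4.4) applied to $U(y)=B\{[k]_t(y-\cdot)1_{Q_{a-2}}\}$, bounds $n^{-1/2}\mathcal G(u)$. ∎

*Proof of Lemma 5.* Let $(e_j)$ be an orthonormal basis of $L^2(Q_{a-2},dw)$, extended by zero. Put $u_j=\kappa*\kappa*e_j$, which is supported in $Q_a$. Young's inequality gives the first assumption of Lemma 2. The field $U=\sum_{j\le N}\xi_j\kappa*e_j$ has variance at most $\|\kappa\|_2^2\le n^{1/4}$. By (4.4), the second assumption holds with $\eta=1$ for large $n$, uniformly in $N$. Hence $H\le Cn^{1/2}R_n$ for all $N$ and $T$. Finally,

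$$\int u_jF_x\,d\mu=(2a)^{-d}\int(\kappa*\kappa*f)(x-w)\,e_j(w)\,dw.$$

Letting $N\to\infty$ shows that the family $(\kappa*\kappa*f)(x-\cdot)1_{Q_{a-2}}$ has $\mathcal G\le Cn^{1/2}R_n$. ∎

### 4.4. Proof of Theorem 3

The construction uses many frequency levels, each of which adds $n^{-1/2}$ to $K_n$. A signal at one level, however, reveals its own location, and this makes the coarser levels easy to estimate there.

Fix a smooth $\chi\ge0$, supported in $[-1,1]$, with $\sum_j\chi(x+j)=1$. Put $\Lambda_n=\log n/\log\log n$.

**Lemma 6.** *For every large $n$ there is a real trigonometric polynomial $h$ of period 1 such that*

*(i) $\int_0^1e^{sh}\le\exp\{2s^2/(\log n)^{12}\}$ for all real $s$;*

*(ii) $K_n(\chi h)\ge c\Lambda_nn^{-1/2}$;*

*(iii) $r_n(\chi h)\le Cn^{-1/2}$.*

Start from $f_0=\chi$ and $n_0=1$. Given a Lipschitz function $f_{l-1}$, put $M_l=1+\mathcal G(f_{l-1})$ and $\eta_l=2^{-l-1}n_{l-1}^{-1/2}$. By (i), we can choose $n_l>n_{l-1}$ so large that the corresponding polynomial $h^{(l)}$ satisfies

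$$\int_0^1\big|M_lh^{(l)}-[M_lh^{(l)}]_{\eta_l}\big|\le1/n_l.$$

Set $f_l=f_{l-1}+\chi[M_lh^{(l)}]_{\eta_l}$. The uniform limit $f_\infty$ is continuous, is at least $\chi/2$, and satisfies $\|f_\infty-f_l\|_1\le n_l^{-1/2}$. For $n=n_l$ it follows that $K_n(f_\infty-M_l\chi h^{(l)})\le CM_ln^{-1/2}$. By (4.2), subadditivity and Lemma 6,

$$r_n(f_\infty)\le CM_ln^{-1/2},\qquad K_n(f_\infty)\ge M_l(c\Lambda_n-C)n^{-1/2}.$$

Normalize $f_\infty$ to be a density, and use (4.2) once more. ∎

*Proof of Lemma 6.* Put $b=\lceil\log n\rceil$ and $L_k=b^{6(k+1)}$. Let $J$ be the largest $k$ with $L_k\le n^{1/4}$, so that $J\asymp\Lambda_n$. Put $N_1=1$ and $N_{k+1}=4^{L_k+1}N_k$.

Since $N_k$ is a power of 2, there is a Rudin–Shapiro polynomial [17]

$$q_k(x)=N_k^{-1/2}\sum_{0\le l<N_k}\pm e^{2\pi ilx}\quad\text{with}\quad|q_k|\le\sqrt2.$$

For $1\le k\le J$ and $1\le j\le L_k$ define

$$\theta_{kj}(x)=q_k(x)\exp(2\pi i4^jN_kx),\qquad h_k=\frac1{L_k}\Re\sum_j\theta_{kj},\qquad h=\sum_kh_k.$$

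The frequencies of $\theta_{kj}$ form a block inside $[\lambda,5\lambda/4)$, where $\lambda=4^jN_k$. Successive values of $\lambda$ have ratio at least 4.

Let $p_{kj}$ be real polynomials with frequencies in plus or minus these blocks, and with $|p_{kj}|\le c_{kj}$. Every nonempty product of distinct $p_{kj}$ has integral zero, because the highest block exceeds the sum of all lower ones. As in Azuma [1], multiply the convexity bounds $e^{sp}\le\cosh(sc)+(p/c)\sinh(sc)$ and integrate, to get

$$\int_0^1\exp\Big(s\sum p_{kj}\Big)\le\exp\Big(\frac{s^2}2\sum c_{kj}^2\Big).\tag{4.5}$$

The choice $c_{kj}=\sqrt2/L_k$ proves (i).

*Proof of (ii).* Let $\theta=\Re\sum_{k,j}\theta_{kj}$. Then $|\theta|\le\sqrt n$ and $\int_0^1\theta h=J/2$. For $u\in L^2(\mu)$ put $X_u(t)=\int\theta(t-w)u(w)\,\mu(dw)$.

This is the convolution of $\theta$ with a periodic function $\bar u$ whose $L^2[0,1]$ norm is at most $\|u\|$. By the Cauchy–Schwarz inequality, each block of $X_u$ is bounded by the $L^2$ norm of the corresponding block of $\bar u$. So (4.5) shows that, for $t$ uniform on $[0,1]$, the linear process $u\mapsto X_u(t)$ is sub-Gaussian with respect to $\|\cdot\|$. Chaining along (1.4) then gives $\int_0^1\sup_x|X_{u_x}(t)|\,dt\le C\mathcal G(u)$ for every family $u$.

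For $u=(\chi h)(t-\cdot)$ we have $X_u(t)=\frac1{10}\int\chi\theta h=J/20$. Consequently, for every family $u$,

$$\frac J{20}\le C\mathcal G(u)+\sqrt n\sup_{x\in D}\int|(\chi h)(x-\cdot)-u_x|\,d\mu.$$

This is (ii).

*Proof of (iii).* Expand $\chi$ in an absolutely convergent Fourier series on $[-7,7]$. Multiplying $Y$ by a sine or cosine of $W$ preserves $\mathcal Q_A$, so $r_n(\chi h)\le Cr_n(h)$. We may therefore estimate $\varphi_h$, with $x$ and $W$ taken modulo 1.

*Step 1: large signals are sparse.* Regard $\Theta_{k,x}(w)=(\theta_{kj}(x-w))_{j\le L_k}$ as a vector in $\mathbb R^{2L_k}$, and put $v_k(x)=\mathrm E\{Y\Theta_{k,x}(W)\}$. Then

$$|\varphi_{h_k}(x)|\le L_k^{-1/2}|v_k(x)|.\tag{4.6}$$

Let $\Gamma_k$ be the grid of mesh $1/(nN_k)$ on the circle, and $x_k$ a point of $\Gamma_k$ nearest to $x$. The signed measure $\mathrm E\{Y1(W\in\cdot)\}$ has a density bounded by $A$ on the circle.

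After its factor $\exp(2\pi i4^jN_kx)$ is removed, the $j$th complex coordinate of $v_k$ is a trigonometric polynomial with frequencies in $[0,N_k)$. Its coefficients are $\pm N_k^{-1/2}$ times Fourier coefficients of that density, and different $j$ use disjoint sets of coefficients. Parseval's identity and the Cauchy–Schwarz inequality give

$$\sum_{x\in\Gamma_k}|v_k(x)|^2\le nA^2,\qquad\big||v_k(x)|-|v_k(x_k)|\big|\le C/n.\tag{4.7}$$

*Step 2: they can be detected.* Split the sample into three parts of nearly equal size. Fix $k$ and $x\in\Gamma_k$, and put $\sigma=(L_k/n)^{1/2}$, $\tau=b/\sigma$ and $Y^*=Y1(|Y|\le\tau)$. Let $v^*$ be the mean of $Y^*\Theta_{k,x}(W)$, and let $\hat v'$ and $\hat v''$ be its averages over the first two parts.

For a unit vector $z$, (4.5) gives $\int_0^1|\langle z,\Theta_{k,x}\rangle|^p\le(C\sqrt p)^p$. By (1.2), it follows that

$$|v_k(x)-v^*|\le C/\tau=C\sigma/b,\qquad\mathrm E|Y^*\langle z,\Theta_{k,x}(W)\rangle|^p\le C^pp!\,\tau^{p-2}\quad(p\ge2).$$

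By Bernstein's inequality, with probability at least $1-2e^{-t}$,

$$|\langle z,\hat v'-v^*\rangle|\le C\{(t/n)^{1/2}+\tau t/n\},$$

and likewise for $\hat v''$. For $t=C'L_k/b^6$ the bound is $O(\sigma/b^3)$. We use it for $\hat v''$ in the direction of $v^*$, and, conditionally on $\hat v''$, for $\hat v'$ in the direction of $\hat v''$. For $t=C'L_k$, a $\frac12$-net of the unit sphere gives $|\hat v''-v^*|=O(b\sigma)$.

Since $\log(Jn^2N_k)=O(L_k/b^6)$, a large enough $C'$ makes these bounds hold for all $k$ and $x\in\Gamma_k$ on an event $\Omega$ of probability at least $1-1/n$. On $\Omega$,

$$\big|\langle\hat v',\hat v''\rangle-|v^*|^2\big|\le C\sigma b^{-3}(|v^*|+b\sigma)\le\tfrac12|v^*|^2+C\sigma^2/b^2.$$

Call $x\in\Gamma_k$ *marked* if $\langle\hat v',\hat v''\rangle>C_1\sigma^2/b^2$, where $C_1$ is a large constant. On $\Omega$, marked points have $|v_k(x)|\ge\sigma/b$, and unmarked points have $|v_k(x)|\le C\sigma/b$. By (4.7), each level has at most $A^2n^2$ marked points.

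*Step 3: the estimator.* For each $x$, let $l=l(x)$ be the largest $k$ for which $x_k$ is marked, and put

$$u_x=h_l(x-\cdot)+\sum_{k<l}h_k(x_l-\cdot).$$

If no $x_k$ is marked, put $l=0$ and $u_x=0$. Compute $\check\varphi_u$ from the third part of the sample, and clip it to $[-A,A]$. This interval contains $\varphi_h(x)$, so the complement of $\Omega$ contributes $O(1/n)$ to the risk.

On $\Omega$, each level $k>l$ has $|\varphi_{h_k}(x)|\le Cn^{-1/2}/b$, by (4.6) and (4.7). There are at most $J\le b$ such levels. The polynomial $\sum_{k<l}h_k$ has degree less than $N_l$ and is bounded by $2J$, so replacing $x$ by $x_l$ changes it by $O(J/n)$. Hence $\sup_D|\varphi_h-\varphi_u|\le Cn^{-1/2}$.

By Lemma 1, it remains to show that $\mathcal G(u)\le C$ on $\Omega$. The second term of $u_x$ ranges over at most $JA^2n^2$ functions, each of norm at most $L_1^{-1/2}$. It contributes $O\{(\log n/L_1)^{1/2}\}$.

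For the first term, $B\{h_k(x-\cdot)\}$ is a trigonometric polynomial in $x$ of degree less than $N_{k+1}$, with variance at most $1/L_k$. Its supremum is at most twice its maximum modulus over a grid of $O(N_{k+1})\le e^{CL_k}$ points. Thus

$$\Pr\Big(\max_k\sup_x|B\{h_k(x-\cdot)\}|>s\Big)\le2\sum_k\exp\{(C-s^2/8)L_k\},$$

and this maximum has bounded expectation. This proves (iii). ∎
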